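\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{A Short Proof that Majority Dynamics Retains Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Agents on a social network receive independent noisy signals about
  an unknown state $S \in \{-1,+1\}$, and then repeatedly adopt the
  opinion held by most of their neighbors. Tamuz and Tessler proved
  that the limiting opinions determine $S$ when the network is an
  invariant random subgraph of a quasi-transitive graph of slow
  growth.

  We give a short, self-contained proof of this theorem, for both
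  synchronous and asynchronous updates and for every bias. No
  estimator needs to be constructed: the posterior mean of $S$ is
  invariant under the symmetries of the graph, and this forces it to
  equal $S$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that each member of a large population holds a noisy opinion
on a yes-or-no question, and that the members keep revising their
opinions, each siding with most of its neighbors. A poll taken before
the revisions reveals the right answer. Can an observer who arrives
after they are over still find it?

The process is called \emph{majority dynamics}; see Mossel and
Tamuz~\cite{MT} for a survey. The question is due to Mossel, Neeman
and Tamuz~\cite{MNT}, who answered it positively for large finite
transitive graphs. Tamuz and Tessler~\cite{TT} did so for two classes
of bounded degree graphs. Their main theorem concerns invariant random
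subgraphs, such as the infinite cluster of supercritical percolation
on $\mathbb{Z}^n$, and holds however weak the initial bias is. Later
work has largely addressed convergence and unanimity
(e.g.~\cite{BCOTT,GS}), and we know of no second proof.

The proof in~\cite{TT} builds an estimator. It stops the dynamics at a
finite time, samples a sparse invariant random set of agents, and uses
light cones to show that their opinions are nearly independent. A
lemma from~\cite{MNT} on monotone Boolean functions and a Chernoff
bound show that their vote is accurate. A uniform convergence
statement then carries this over to the limiting opinions.

We replace these steps by a zero-one law. The posterior mean of the
state, given the graph and the limiting opinions, is an invariant
random variable. It therefore cannot depend on the agents' independent
noise, and so the limiting opinions reveal either everything or
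nothing about the state. To exclude ``nothing'' it is enough to look
at a single agent. The idea behind this is the classical fact that
distinct ergodic measures are mutually singular.

\subsection{Definitions and the reconstruction problem}

We work in the setting of~\cite{TT}. The network $G=(V,E)$ is a
connected undirected graph, finite or countable. The set of neighbors
of $i$ is $N(i)$; loops are allowed, and a loop at $i$ puts $i$ in
$N(i)$. Every degree $|N(i)|$ is odd and at most $d$, where $d \geq
3$. We write $\rho$ for the graph distance, $B(i,R)$ for the closed
ball of radius $R$ around $i$, and $n_r(G,i)$ for the number of
vertices at distance exactly $r$ from $i$. Put
\[
  a = \frac{d+1}{d-1}.
\]
The graph has \emph{slow growth} if
\begin{equation}
  \label{eq:slow}
  \sum_{r \geq 0} a^{-r}n_r(G,i) = \sum_{j \in V}a^{-\rho(i,j)} < \infty.
\end{equation}
By the triangle inequality, this condition does not depend on $i$.

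The state $S$ is uniform on $\{-1,+1\}$, and $\frac12<p<1$ is fixed.
Given $S$, the initial opinions $A^i_0 \in \{-1,+1\}$ are independent,
and each equals $S$ with probability $p$. To \emph{update} agent $i$
is to replace its opinion by the majority opinion in $N(i)$. In the
\emph{synchronous} model all agents are updated together at integer
times:
\[
  A^i_{t+1} = \sgn\sum_{j \in N(i)}A^j_t.
\]
In the \emph{asynchronous} model each agent is updated at the rings of
its own rate one Poisson clock, the clocks being independent of each
other and of everything else. All statements below apply to both
models.

On a graph of slow growth the limits
\[
  Z^i = \lim_{n \to \infty}A^i_{2n}
\]
exist, by Proposition~\ref{prop:dynamics}. Let $Z=(Z^i)_{i \in V}$.
The error of the best late observer is
\[
  \delta(G,p) = \inf_{\hat S}\PP[\hat S \neq S],
\]
where $\hat S$ ranges over the measurable functions of $Z$.

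\subsection{Results}

\subsubsection{Convergence and unanimous balls}

We need two combinatorial facts. To state them, let
\[
  \tau_R(G,i) = ad\sum_{r \geq R}a^{-r}n_r(G,i).
\]
Under slow growth this is finite, and tends to zero as $R \to \infty$.

\begin{proposition}
  \label{prop:dynamics}
  Let $G$ have slow growth, and let $i \in V$. For almost every
  realization of the clocks, and for all initial opinions:
  \begin{enumerate}
  \item The limit $Z^i$ exists.
  \item If $\tau_R(G,i)<1$ and all agents in $B(i,R)$ start with the
    same opinion, then $Z^i$ equals that opinion.
  \end{enumerate}
\end{proposition}

For the synchronous model, (1) is due to Moran~\cite{Moran} and to
Ginosar and Holzman~\cite{GH}. The asynchronous case and (2) are due
to Tamuz and Tessler~\cite{TT}. Like theirs, our proof uses the
Lyapunov functional of Goles and Olivos~\cite{GO} with the decaying
weights of~\cite{GH}. We arrange it so that one inequality gives both
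parts in both models.

\subsubsection{Invariant subgraphs}

A group $H$ of automorphisms of a graph $G_0=(V_0,E_0)$ acts
\emph{quasi-transitively} if it has finitely many orbits on $V_0$. A
random subgraph $G$ of $G_0$ is \emph{$H$-invariant} if $hG$ has the
law of $G$ for each $h \in H$. As in~\cite{TT}, before running the
dynamics on $G$ we add or delete a loop at each vertex whose degree
has become even. This rule commutes with $H$ and does not change
distances. Since $G_0$ has odd degrees, no degree exceeds its value in
$G_0$.

Our main purpose is to prove the following.

\begin{theorem}[Tamuz and Tessler]
  \label{thm:main}
  Let $G_0$ be an infinite graph of maximal degree $d$ and slow
  growth, on which a group $H$ of automorphisms acts
  quasi-transitively. Let $G$ be an $H$-invariant random subgraph of
  $G_0$ that is infinite and connected. Then, for every $\frac12<p<1$,
  almost surely $\delta(G,p)=0$.
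\end{theorem}

The proof uses quasi-transitivity only to ensure that $H$ has an
infinite orbit.

\subsubsection{Uniformly bounded growth}

For $f \colon \N \to \N$, let $\mathcal{B}(f,d)$ consist of the
networks with degrees at most $d$ that satisfy $n_r(G,i) \leq f(r)$
for all $i$ and $r$. The other retention theorem of~\cite{TT} assumes
a strong bias in place of symmetry.

\begin{theorem}[Tamuz and Tessler]
  \label{thm:bounded}
  Suppose that $\sum_r a^{-r}f(r)<\infty$. Then there is a $p_0 \in
  (\frac12,1)$ with the following property. For $p_0<p<1$, every
  infinite $G \in \mathcal{B}(f,d)$ has $\delta(G,p)=0$, and
  $\delta(G_n,p) \to 0$ along every sequence of finite graphs $G_n \in
  \mathcal{B}(f,d)$ whose sizes tend to infinity.
\end{theorem}

This follows quickly from Proposition~\ref{prop:dynamics}. We include
the deduction, which is that of~\cite{TT}, so that both retention
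theorems are proved here in full.

\section{Proofs}

\subsection{The weighted energy}

We first recall why the asynchronous model is well defined; this is
the usual graphical construction, which goes back to
Harris~\cite{Harris}. Almost surely no two rings are simultaneous. A
\emph{chain} is a finite sequence of rings with decreasing times, each
at a neighbor of the site of the previous one. The expected number of
chains of $n$ rings in $[0,T]$ that start at $i$ is at most
$d^{n-1}T^n/n!$, which is summable in $n$. So almost surely only
finitely many rings lie on these chains. No other ring can influence
$i$ by time $T$, and performing just these updates, one at a time in
chronological order, gives $(A^i_t)_{t \leq T}$.

In both models, then, $A^i_t$ is obtained by composing finitely many
majorities. In particular it is a non-decreasing function of the
initial opinions.

Now let $G$ have slow growth and fix $i \in V$. For $x,y \in
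\{-1,+1\}^V$ define
\[
  L(x,y) = \sum_{j \in V}\sum_{k \in N(j)}z(j,k)\,\ind{x^j \neq y^k},
  \qquad
  z(j,k) = a^{-\min\{\rho(i,j),\rho(i,k)\}}.
\]
Note that $L(x,y)=L(y,x)$, and that
\begin{equation}
  \label{eq:weights}
  a^{-\rho(i,j)} \leq z(j,k) \leq a \cdot a^{-\rho(i,j)}
  \qquad\text{for } k \in N(j).
\end{equation}
In particular $0 \leq L \leq \tau_0(G,i)<\infty$.

\begin{claim}
  \label{clm:energy}
  Let $\tilde x$ be obtained from $x$ by resetting $x^j$ to the
  majority of $y$ on $N(j)$, for each $j$ in some set of vertices.
  Then
  \[
    L(\tilde x,y) \leq L(x,y)-\ind{\tilde x^i \neq x^i}.
  \]
\end{claim}

\begin{proof}
  Suppose that $\tilde x^j \neq x^j$, and let $|N(j)|=2m+1$. The inner
  sum at $j$ had at least $m+1$ nonzero terms, and now has at most
  $m$. By~\eqref{eq:weights} its weights differ by a factor of at most
  $a$, and $am \leq m+1$ because $2m+1 \leq d$. So this sum does not
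  increase. When $j=i$ its weights all equal one, so it falls by at
  least one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dynamics}]
  Write $A_t=(A^j_t)_{j \in V}$. We show that $i$ makes at most
  $L(A_0,A_0)$ \emph{changes}, defined as follows.

  In the synchronous model put $A_{-1}=A_0$, and call $t \geq 0$ a
  change if $A^i_{t+1} \neq A^i_{t-1}$. By Claim~\ref{clm:energy} and
  the symmetry of $L$,
  \[
    L(A_{t+1},A_t) \leq L(A_t,A_{t-1})-\ind{A^i_{t+1} \neq A^i_{t-1}},
  \]
  and summing over $t$ gives the bound.

  In the asynchronous model a change is a flip of $i$'s opinion. Fix
  $T$ and perform the finitely many updates that determine $(A^i_t)_{t
  \leq T}$. Suppose that one of them, at $j$, takes $x$ to $\tilde x$.
  Then $\tilde x^j$ is the majority on $N(j)$ of both $x$ and $\tilde
  x$, since a loop at $j$ can only reinforce it. Applying
  Claim~\ref{clm:energy} twice,
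  \[
    L(\tilde x,\tilde x) \leq L(x,\tilde x) = L(\tilde x,x)
    \leq L(x,x)-\ind{\tilde x^i \neq x^i}.
  \]
  Summing over the updates and letting $T \to \infty$ gives the bound.

  Since $L(A_0,A_0)$ is finite, (1) follows. If $A_0$ is constant on
  $B(i,R)$, then the inner sums in $L(A_0,A_0)$ with $\rho(i,j)<R$
  vanish, and~\eqref{eq:weights} gives $L(A_0,A_0) \leq \tau_R(G,i)$.
  If this is less than one then there are no changes, which proves
  (2).
\end{proof}

\subsection{Invariant subgraphs}

We generate the initial opinions by the standard monotone coupling.
Let the $U_j$ be i.i.d.\ uniform on $[0,1]$ and independent of $S$,
and set
\[
  A^j_0 =
  \begin{cases}
    +1 & \text{if } U_j<1-p,\\
    S & \text{if } 1-p \leq U_j \leq p,\\
    -1 & \text{if } U_j>p.
  \end{cases}
\]
These have the required law. The \emph{noise} $\xi_j$ at $j$ consists
of $U_j$ and, in the asynchronous model, the clock of $j$.

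\subsubsection{A single agent}

\begin{claim}
  \label{clm:positive}
  On any fixed graph of slow growth, $\E[SZ^i]>0$ for every vertex
  $i$.
\end{claim}

\begin{proof}
  Keep the noise fixed, and let $Z^i_+$ and $Z^i_-$ be the values of
  $Z^i$ when $S=+1$ and when $S=-1$. By monotonicity $Z^i_+ \geq
  Z^i_-$. Choose $R$ with $\tau_R(G,i)<1$. If $U_j \in [1-p,p]$ for
  all $j \in B(i,R)$, then $Z^i_+=+1$ and $Z^i_-=-1$ by
  Proposition~\ref{prop:dynamics}. Hence
  \[
    \E[SZ^i] = \tfrac12\,\E[Z^i_+-Z^i_-] \geq (2p-1)^{|B(i,R)|}>0.
    \qedhere
  \]
\end{proof}

\subsubsection{Invariant random variables}

Assume now the hypotheses of Theorem~\ref{thm:main}. Our probability
space is the space of triples $(G,S,\xi)$, where $\xi=(\xi_j)_{j \in
V_0}$ and the three entries are independent. Each $h \in H$ acts on it
by
\[
  h(G,S,\xi) = \bigl(hG,\,S,\,(\xi_{h^{-1}j})_{j \in V_0}\bigr),
\]
and preserves the measure. Call a random variable $Y$ \emph{invariant}
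if $Y \circ h=Y$ almost surely, for each $h \in H$. The next claim is
a conditional form of the ergodicity of product measures, and has the
usual proof (compare~\cite[Chapter~7]{LP}).

\begin{claim}
  \label{clm:invariant}
  If $Y$ is bounded and invariant, then $Y=\E[Y \mid G,S]$ almost
  surely.
\end{claim}

\begin{proof}
  The difference $D=Y-\E[Y \mid G,S]$ is also invariant. For finite $F
  \subset V_0$ let $D_F=\E[D \mid G,S,(\xi_j)_{j \in F}]$. Invariance
  gives $D_{hF} \circ h=D_F$, and so $\|D-D_{hF}\|_2=\|D-D_F\|_2$.

  Some vertex $o$ has an infinite $H$-orbit, and balls in $G_0$ are
  finite. Taking $ho$ far enough from $o$, we obtain an $h$ with $hF
  \cap F=\emptyset$. Given $(G,S)$, the variables $D_F$ and $D_{hF}$
  are then independent and have mean zero. They are therefore
  orthogonal, and
  \[
    \|D_F\|_2 \leq \|D_F-D_{hF}\|_2 \leq 2\|D-D_F\|_2.
  \]
  As $F$ increases to $V_0$ we have $D_F \to D$ in $L^2$. Hence $D=0$.
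\end{proof}

\subsubsection{Recovering $S$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Distances in $G=(V,E)$ are no smaller than in $G_0$, so $G$ has slow
  growth by~\eqref{eq:slow}. Thus $Z^i$ is defined for $i \in V$; put
  $Z^i=0$ for $i \in V_0 \setminus V$. Consider the posterior mean
  \[
    Y=\E[S \mid G,Z].
  \]
  The dynamics commutes with relabeling the vertices, that is, $Z^{hi}
  \circ h=Z^i$. So each $h \in H$ preserves the sigma-algebra
  generated by $(G,Z)$. It also preserves $S$ and the measure, and
  hence $Y$ is invariant.

  By Claim~\ref{clm:invariant}, $Y$ is almost surely a function of
  $(G,S)$. Since $S$ takes two values, $Y=\alpha(G)+\beta(G)S$ for
  some bounded $\alpha$ and $\beta$. Moreover $\alpha(G)=\E[Y \mid
  G]=\E[S \mid G]=0$. Therefore, for every $i \in V_0$,
  \[
    \E[SZ^i \mid G] = \E[YZ^i \mid G] = \beta(G)\,\E[SZ^i \mid G],
  \]
  where the first equality holds by the definition of $Y$. By
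  Claim~\ref{clm:positive}, the left side is positive on the event
  $\{i \in V\}$. These countably many events cover the space, so
  $\beta(G)=1$ and $Y=S$ almost surely.

  Write $Y=\varphi(G,Z)$ with $\varphi$ measurable. By Fubini's
  theorem, for almost every $G$ the estimator $\hat S=\varphi(G,Z)$
  equals $S$ with probability one. That is, $\delta(G,p)=0$.
\end{proof}

\subsection{Uniformly bounded growth}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
  Choose $R$ with $ad\sum_{r \geq R}a^{-r}f(r)<1$, and let $b=\sum_{r
  \leq 2R}f(r)$. In every $G \in \mathcal{B}(f,d)$, each vertex $i$
  has $\tau_R(G,i)<1$ and $|B(i,2R)| \leq b$. Choose $p_0 \in
  (\frac12,1)$ with $p_0^b>\frac12$, and let $p>p_0$.

  If $G$ has at least $mb$ vertices, we can greedily pick $m$ of them
  at pairwise distances greater than $2R$. The balls of radius $R$
  around them are disjoint. Each ball, independently and with
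  probability at least $p^b$, starts with all of its opinions equal to
  $S$. Its center then has limit $S$, by
  Proposition~\ref{prop:dynamics}. Taking the majority of the limits
  at the $m$ centers, we get from Chebyshev's inequality that
  \[
    \delta(G,p) \leq \frac{1}{4m\,(p^b-\frac12)^2}.
  \]
  Both assertions follow on letting $m \to \infty$.
\end{proof}

\end{document}
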